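\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}

\begin{document}

\title{Near-Deterministic Heralded Qudit GHZ States\\
from an Asymptotically Minimal Number of Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heralding the $d$-level $N$-partite GHZ state in linear optics takes at least $dN$ single photons. The circuit of Chin, Ryu and Kim meets this bound, but its success probability is exponentially small in $dN$. We show that, with feed-forward, the exact state can be heralded with probability at least $1-\eps$ from $dN+O(Nd^{3/4}\log^6(d/\eps))$ single photons. The relative excess over the minimum vanishes as $d$ grows, uniformly in $N$. The same leading cost holds for every state with a sufficiently small qubit circuit, including qudit graph states and absolutely maximally entangled states. We also prove that $M$ photons cannot give a GHZ fidelity above $M/(dN)$, at any success probability, and that our scheme asymptotically attains this bound.
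\end{abstract}

\maketitle

\paragraph{Introduction.---}
One photon in $d$ modes carries a qudit, and an interferometer applies any unitary to it deterministically. Entangling several such qudits is much harder. In linear optics it is done by detecting ancillary photons, whose detection pattern heralds that the remaining photons are in the desired state~\cite{forbes}. A heralded scheme is judged by the number $M$ of single photons it consumes and by its success probability $P_{suc}$.

The standard multipartite target is
\begin{align}
|GHZ_N^d\>=\frac{1}{\sqrt d}\sum_{u=0}^{d-1}|u\>^{\otimes N},
\end{align}
where $|u\>$ is one photon in the $u$th of $d$ modes. Paesani \emph{et al.}~\cite{paesani} showed that it can be heralded for all $N$ and $d$. Chin, Ryu and Kim~\cite{chin} proved that $M\ge dN$ is necessary and reached $M=dN$ with
\begin{align}\label{cry}
P_{suc}=d\Big(\frac{d!}{d^d}\Big)^{2N}=e^{-(2-o(1))dN}\quad(d\to\infty).
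\end{align}
For $N=3$, Bhatti and Barz~\cite{bhatti} obtained a better exponent with $4d$ photons. Their probability remains exponentially small in $d$ when it is boosted by adaptive photon subtraction, or bleeding~\cite{bartolucci}.

At the other extreme, linear optical quantum computation~\cite{klm} makes $P_{suc}$ close to one. However, joining qubits into one $d$-mode photon by controlled gates~\cite{vitelli,wei} takes of order $d$ gates. Each of them consumes ancillary photons, and more of them as its failure probability is lowered. The existing methods therefore offer either a photon number near $dN$ or a success probability near one (see Appendix~C).

In this work we obtain both. We allow ideal single photons, vacuum modes, passive interferometers, number-resolving detectors and \emph{feed-forward}, meaning that later interferometers may depend on earlier detections. The count $M$ is a worst-case bound on all photons used, including those spent on resource states and failed attempts. Logarithms are to base 2, and $C$ and all implied constants are absolute.

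\begin{theorem}\label{main}
For all $N,d\ge2$ and $0<\eps<1$, the exact state $|GHZ_N^d\>$ can be heralded with $P_{suc}\ge1-\eps$ from
\begin{align}\label{cost}
M\le dN+CNd^{3/4}\log^6(d/\eps)
\end{align}
single photons.
\end{theorem}

The scheme has three main features. First, it replaces the probability~\eqref{cry} by $1-\eps$ while \emph{$M/(dN)\to1$ as $d\to\infty$, uniformly in $N$}. Second, \emph{the leading term is optimal}, even among adaptive schemes whose fidelity only tends to one (Theorem~\ref{converse}). Third, \emph{it extends beyond GHZ states} (Theorem~\ref{general}), for example to the absolutely maximally entangled (AME) states that Ref.~\cite{chin} names as a further goal.

The construction assigns the output modes to the edges of a graph with about $d$ edges and about $d^{3/4}$ vertices. Each edge consumes exactly one photon. Quantum logic, which is expensive, is needed only at the vertices.

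\paragraph{Linear optical gates.---}
We use four building blocks.

\smallskip\noindent
1.~\emph{Logical qubits.} A logical qubit with parameter $t$ is stored in $2t$ dual-rail qubits as $\alpha|0\>^{\otimes2t}+\beta|1\>^{\otimes2t}$. Fusion gates give universal computation on such qubits~\cite{browne,gilchrist}. Each operation uses $O(t^2)$ photons and is exact apart from a heralded failure of probability $O(2^{-t})$ (Appendix~A.1). A logical qubit can also be \emph{released} as one dual-rail photon. We write $|u\>_L$ for a logical register holding $u$ in binary.

\smallskip\noindent
2.~$A_T$: \emph{A coincidence gate with one ancillary photon.} It has two input modes, each holding at most one photon, and one output mode. Its detection records are either good or bad. A good record applies, up to a scalar,
\begin{align}\label{A}
A_T=|0\>\<0,0|+c\,|2\>\<1,1|,\quad c=\frac{1}{\sqrt8\,(T+1)},
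\end{align}
in the Fock basis. On vacuum input the record is good with probability $1-2^{-T}$ (Appendix~A.2). The gate combines repeated attempts of quantum scissors~\cite{pegg} with a cancellation of the one-photon term, as in Fock-state filters~\cite{sanaka}.

\smallskip\noindent
3.~$B_\xi$: \emph{A weak tap,} that is, a beam splitter that reflects each photon with a small probability $\xi$. Repeating it until a reflected photon is detected is the bleeding of Ref.~\cite{bartolucci}.

\smallskip\noindent
4.~$D_F$: \emph{A Fourier multiport followed by photon counting.} Inputs that differ by a cyclic shift of the modes give each pattern with the same amplitude, up to a known phase~\cite{klm,bhatti}.

\paragraph{Circuit for generating $|GHZ_N^d\>$.---}
The central element copies a logical register onto one photon.

\begin{proposition}\label{copy}
Let $d\ge2$, $0<\delta<1$ and $T=\lceil C_0\log(d/\delta)\rceil$, with $C_0$ a sufficiently large constant. For logical qubits with parameter $T$, the isometry
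\begin{align}
J_d:\ |u\>_L\mapsto|u\>_L|u\>,\qquad 0\le u<d,
\end{align}
can be implemented exactly with $d+O(d^{3/4}T^6)$ photons and heralded failure probability at most $\delta$.
\end{proposition}

Let $\Gamma$ consist of $K$ disjoint copies of the complete bipartite graph with $k$ left and $k$ right vertices, where
\begin{align}\label{param}
k&=\max\Big\{8,\Big\lfloor\Big(\frac{d}{64(T+1)^3}\Big)^{1/4}\Big\rfloor\Big\},\nonumber\\
K&=\max\Big\{\Big\lceil\frac{d}{k(k-4)}\Big\rceil,\ 64k^2(T+1)^3\Big\}.
\end{align}
It has $V=2kK$ vertices and $E=k^2K$ edges. The circuit has six steps, which are verified in Appendix~B.

\smallskip\noindent
Step 1.~Vertex preparation: Put $\nu=1/(2k)$. For each vertex $v$, prepare two logical qubits in $\sqrt{1-\nu}|00\>+\sqrt\nu|11\>$ and release the second. This gives
\begin{align}\label{vertex}
\big(\sqrt{1-\nu}\,|0\>_v\,\hat p_v^\dagger+\sqrt\nu\,|1\>_v\,\hat x_v^\dagger\big)|vac\>.
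\end{align}
Store the rail $p_v$. Split the rail $x_v$ evenly into $k$ modes, one for each edge at $v$.

\smallskip\noindent
Step 2.~Coincidence gates: On each edge $e$, apply $A_T$ to the two modes arriving from its endpoints. Call the output mode $y_e$.

\smallskip\noindent
Step 3.~Pruning: Let $W_0$ be the set of endpoints of edges with bad records. Measure the qubits of $W_0$ in the computational basis, and count the photons in $y_e$ for every edge $e$ that meets $W_0$. Delete $W_0$, together with the endpoints of all good edges on which photons were found. The remaining state is proportional to
\begin{align}\label{matching}
\sum_{\mu}q^{|\mu|/2}|\mu\>,\qquad q=\frac{c^2}{k^2(2k-1)^2}.
\end{align}
Here $\mu$ runs over the matchings, or sets of disjoint edges, of the remaining graph. In $|\mu\>$, the mode $y_e$ holds two photons if $e\in\mu$ and none otherwise. A vertex covered by $\mu$ has qubit value 1 and an empty stored rail. Every other vertex has value 0 and an occupied stored rail.

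\smallskip\noindent
Step 4.~Selection of one edge: Measure the Hamming weight $2|\mu|$ of the remaining vertex qubits, and declare failure if it is zero. While $|\mu|\ge2$, apply $B_\xi$ with $\xi=2^{-T}$ to all $y_e$ and detect each tap separately. Whenever an edge fires, delete its endpoints. When $|\mu|=1$, the state is the uniform superposition over the $d'$ remaining edges. Declare failure if $d'<d$.

\smallskip\noindent
Step 5.~Erasure: Apply $B_\xi$ to all $y_e$ and send the taps into one $D_F$, repeating until a photon is detected. Then apply one $D_F$ to the stored rails of the remaining left vertices and another to those of the right vertices. After phase corrections the state is
\begin{align}\label{edge}
\frac{1}{\sqrt{d'}}\sum_{e}|e\>\,\hat y_e^\dagger|vac\>,
\end{align}
where $|e\>$ has qubit value 1 exactly at the endpoints of $e$.

\smallskip\noindent
Step 6.~Transfer: Convert $|e\>$ into a binary label $|s\>_L$ with $0\le s<d'$, and name the modes accordingly. For the input $\sum_u\psi_u|u\>_L$, replace $s$ by $s-u \bmod d'$ and measure it. The outcome $r$ leaves
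\begin{align}\label{transfer}
\sum_{u=0}^{d-1}\psi_u|u\>_L\,\hat y^\dagger_{(u+r)\bmod d'}|vac\>.
\end{align}
Routing these $d$ modes to the output completes $J_d$.

\smallskip
Two effects fix the size of $k$. The fraction of deleted vertices is $O(1/k)$, so only $O(d/k)$ edge photons are wasted. On the other hand, the matching in Eq.~\eqref{matching} has about $qE\sim d/(k^4T^2)$ edges and must be nonempty. Thus $k$ can be as large as $d^{1/4}$, up to logarithms.

To obtain $|GHZ_N^d\>$, one can apply $J_d$ $N$ times to a register in $d^{-1/2}\sum_u|u\>_L$, measure the register in the $X$ basis and correct the signs. With $\delta$ of order $\eps/N$, this gives Eq.~\eqref{cost} with $\log(dN/\eps)$ in place of $\log(d/\eps)$. Appendix~B.3 removes $N$ from the logarithm by merging independent copies along a tree.

\paragraph{Four-mode example.---}
The mechanism is already visible on one graph with left vertices $l_0,l_1$ and right vertices $r_0,r_1$. If all four records are good, Eq.~\eqref{matching} reads
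\begin{align}
|\emptyset\>&+\sqrt q\sum_{i,j}|l_ir_j\>|2_{ij}\>\nonumber\\
&+q\,|l_0l_1r_0r_1\>\big(|2_{00}2_{11}\>+|2_{01}2_{10}\>\big),
\end{align}
where the kets list the covered vertices and the occupied edges. Hamming weight 2 selects the middle term. Step 5 turns it into $\frac12\sum_{i,j}|l_ir_j\>|1_{ij}\>$, a four-mode photon maximally entangled with the label $s=2i+j$. In this small instance the empty matching dominates. With the parameters~\eqref{param} its probability is negligible.

\paragraph{Other target states.---}
Since $J_d$ accepts an arbitrary register state, it converts qubit circuits into qudit sources.

\begin{theorem}\label{general}
Suppose that the binary encoding of $|\psi\>\in(\mathbb C^d)^{\otimes N}$ is prepared exactly by $g\ge1$ one- and two-qubit gates. Then $|\psi\>$ can be heralded on $N$ photons with $P_{suc}\ge1-\eps$ and
\begin{align}
M\le dN+C(Nd^{3/4}+g)\log^6(dNg/\eps).
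\end{align}
\end{theorem}

Every qudit graph state has $g=O(N^2\log^2d)$, as do the Reed--Solomon AME states for prime $d\ge N$ (Appendix~E). For fixed $\eps,\eta>0$ and $N\le d^{1-\eta}$, all of them therefore cost at most $(1+o(1))dN$ photons. The next bound, proved in Appendix~D, shows that the leading term cannot be lowered.

\begin{theorem}\label{converse}
Let every one-qudit marginal of $|\psi\>$ be maximally mixed. In any scheme with $M$ single photons and feed-forward, the output conditioned on any detection record has fidelity $F\le M/(dN)$ with $|\psi\>$.
\end{theorem}

Together with Theorem~\ref{main}, this determines the best GHZ fidelity available from $M$ photons at $P_{suc}\ge1-\eps$:
\begin{align}\label{law}
F_{opt}=\min\Big\{1,\frac{M}{dN}\Big\}-O\Big(\frac{\log^6(d/\eps)}{d^{1/4}}\Big).
\end{align}
In particular, exactly $dN$ photons suffice to make both the fidelity and the success probability tend to one as $d\to\infty$.

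\paragraph{Discussion.---}
The bound $M\ge dN$ holds for arbitrarily unlikely heralding events. We have shown that, to leading order in $d$, it is also the cost of almost certain success.

The improvement has a price. Ref.~\cite{chin} uses a fixed interferometer followed by corrections, whereas our scheme needs storage and switching throughout. Its number of optical elements is polynomial in $d$, $N$ and $1/\eps$, and we have assumed that they are lossless. The constants are large, so we claim no practical advantage in small cases such as $N=d=3$.

We have not shown that the exponent $3/4$ is optimal. We also leave open whether, for general $N$, the \emph{exact} state can be obtained near-deterministically from \emph{exactly} $dN$ photons.

\newpage
\onecolumngrid

\section*{Appendix A: Operations of the gates}

\subsection*{A.1 Logical qubits}

The following lemma uses the redundant encoding and type-II fusion of Refs.~\cite{browne,gilchrist}. We include a proof to fix the worst-case cost.

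\begin{lemma}\label{logic}
On logical qubits with parameter $t\ge1$, each of the following operations uses $O(t^2)$ photons and is exact apart from a heralded failure of probability $O(2^{-t})$: preparation of $|0\>$, any one- or two-qubit gate, $X$ or $Z$ measurement, release as a dual-rail photon, and a change of parameter from $t$ to $t+1$. Measurement and release never fail.
\end{lemma}

\begin{proof}
Call the physical qubits of a block its legs. Preparation of $|0\>$, Pauli gates, $Z$ rotations and $X$ or $Z$ measurements need only operations on single legs. If a block has at least two legs, measuring one in the $X$ basis removes it, up to a known logical $Z$. This allows trimming and release.

A type-II fusion, in a suitable local basis, destructively measures two legs with the outcomes
\begin{align}
\frac{\<00|-\<11|}{\sqrt2},\quad\frac{\<01|-\<10|}{\sqrt2}\quad(\text{success}),\qquad
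\<{+}{+}|,\quad\<{-}{-}|\quad(\text{failure}).
\end{align}
Apply it to one leg from each of two blocks with logical values $x$ and $y$, the second of which has at least two legs. Success has probability $1/2$, reveals $r=x\oplus y$ and applies the sign $(-1)^x$. We undo the sign and, if $r=1$, flip the remaining legs of the second block. All remaining legs then form one block with value $x$. If both blocks have at least two legs, a failure only removes one leg from each and applies known logical $Z$ gates.

We first prepare the resource
\begin{align}
|H_t\>=\frac12\sum_{y,y'\in\{0,1\}}(-1)^{yy'}|y\>^{\otimes2t}|y'\>^{\otimes2t}.
\end{align}
A four-qubit GHZ state is heralded from eight photons with probability $2^{-7}$~\cite{bartolucci,chin}. Trimming one to two legs and applying a Hadamard gate gives the resource with one leg per block. Fusing a block with a fresh four-qubit GHZ state changes its length by $+2$ or $-1$ with equal probabilities. The logical state is preserved unless the length reaches zero. The drift is $1/2$, so with an absolute probability $p_0>0$ the length after $j$ fusions is at least $1+j/4$ for every $j$. A trial with $16t+1$ GHZ states thus yields $|H_t\>$, after trimming, with probability at least $p_0^2$. By Markov's inequality, $2^8(16t+1)$ attempts supply these GHZ states with probability at least $1/2$. Hence $O(t)$ trials, each of $O(t)$ photons, all fail with probability at most $2^{-t}$.

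Now fuse a data block of value $x$ with the first block of $|H_t\>$, making at most $t$ attempts. All of them fail with probability $2^{-t}$. Otherwise the merged block has at least $2t$ legs, and the map is proportional to
\begin{align}
|x\>\mapsto|x\>\sum_{y'}(-1)^{(x\oplus r)y'}|y'\>.
\end{align}
Measuring the merged block in the $X$ basis gives a Hadamard gate, up to known Pauli gates. If we instead fuse the second block with another data block of value $x'$, we obtain the phase $(-1)^{(x\oplus r)(x'\oplus r')}$, which is a controlled-$Z$ gate up to known $Z$ gates. We trim the blocks to $2t$ legs afterwards. A bounded number of these gates and $Z$ rotations gives any two-qubit gate. Finally, two Hadamard gates performed with $|H_{t+1}\>$ raise the parameter to $t+1$.
\end{proof}

\subsection*{A.2 The coincidence gate}

\begin{lemma}\label{gate}
For each $T\ge1$ there is a circuit with one ancillary photon with the following property. On inputs with at most one photon in each of its two input modes, every good record has a Kraus operator $\lambda A_T$, and $\sum_{\rm good}|\lambda|^2=1-2^{-T}$.
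\end{lemma}

\begin{proof}
We write states as polynomials in creation operators and denote each operator by the name of its mode. The inputs are $a$ and $b$, and the ancillary photon starts in the output mode $y$. Every mode other than $y$ is eventually counted. A record is good if it meets all the requirements below.

First apply $a\to(x+x')/\sqrt2$ and $b\to(x-x')/\sqrt2$, and require $x'$ to be empty. The inputs $1,a,b,ab$ become
\begin{align}
f(x)=1,\quad x/\sqrt2,\quad x/\sqrt2,\quad x^2/2,
\end{align}
respectively. Then split $x\to\kappa(z+h_1+\dots+h_T)$ with $\kappa=(T+1)^{-1/2}$.

In round $j=1,\dots,T$, take a fresh vacuum mode $w$ and apply $y\to(y+w)/\sqrt2$. Next apply $w\to(w+h_j)/\sqrt2$ and $h_j\to(w-h_j)/\sqrt2$, and count $w$ and $h_j$. Before the counting, a state $y\Phi(h_j)$ with $\Phi$ independent of $y$ has become
\begin{align}
\frac1{\sqrt2}\Big(y+\frac{w+h_j}{\sqrt2}\Big)\Phi\Big(\frac{w-h_j}{\sqrt2}\Big)
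=\frac{y\Phi(0)}{\sqrt2}+\frac w2\big[\Phi(0)+y\Phi'(0)\big]+\frac{h_j}2\big[\Phi(0)-y\Phi'(0)\big]+\cdots,
\end{align}
where the omitted terms have at least two photons in $w$ and $h_j$. If no photon is found, the ancilla is still in $y$ and we go to the next round. We require that some round finds a photon, and that the first such round finds exactly one. We stop there, apply $y\to-y$ if the photon was in $h_j$, and require $h_{j+1},\dots,h_T$ to be empty. The state is now
\begin{align}
\lambda\big[f(\kappa z)+\kappa yf'(\kappa z)\big],\qquad\lambda=2^{-(j+1)/2}.
\end{align}
Apart from $\lambda$, this is the map $1\mapsto1$, $x\mapsto\kappa(z+y)$, $x^2\mapsto\kappa^2(z^2+2zy)$.

Finally apply $y\to(y+z)/\sqrt2$ and $z\to(z-y)/\sqrt2$, and require $z$ to be empty. This sends $z+y$ to $0$ and $z^2+2zy$ to $-y^2/2$. After the phase shift $y\to iy$, the inputs $1,a,b,ab$ have become $\lambda$ times $1,0,0,\kappa^2y^2/4$. Since $y^2|vac\>=\sqrt2|2\>$, this is $\lambda A_T$. Each round contributes two good records, so
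\begin{align}
\sum_{\rm good}|\lambda|^2=\sum_{j=1}^T2^{-j}=1-2^{-T}.
\end{align}
\end{proof}

\section*{Appendix B: Analysis of the generation scheme}

In B.1 and B.2 we prove Proposition~\ref{copy}. We first treat the logical operations as ideal and add their failure probabilities at the end.

\subsection*{B.1 The heralded state is exact}

\noindent\textbf{Steps 1--3.}
Expand the product of the states~\eqref{vertex} after the splitting. In each term, every vertex either has value 0, or has value 1 and \emph{chooses} one incident edge for its photon. Relative to value 0, each choice has amplitude
\begin{align}
\rho=\sqrt{\frac{\nu}{(1-\nu)k}}=\frac1{\sqrt{k(2k-1)}}.
\end{align}
By Lemma~\ref{gate}, a good edge annihilates the term unless it is chosen by both endpoints or by neither. In the first case it contributes a relative factor $c$ and two photons in $y_e$.

Fix all records of Steps 2 and 3, and let $W\supseteq W_0$ be the set of deleted vertices. Each vertex of $W\setminus W_0$ has chosen a known edge leading to $W_0$. Consider a surviving term and a vertex $v\notin W$. All edges at $v$ are good. It cannot have chosen an edge to $W_0$, since that edge was found empty. It cannot have chosen an edge to $W\setminus W_0$, since the other endpoint chose a different edge. The choices outside $W$ therefore form a matching $\mu$ of $\Gamma-W$.

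Conversely, every matching of $\Gamma-W$ is compatible with the records and contributes the relative amplitude $(c\rho^2)^{|\mu|}$. Edges that meet $W$ receive photons only from $W$. The sum over the choices in $W$ is thus a common factor, independent of $\mu$, and the qubits and modes belonging to $W$ end in a fixed basis state. This proves Eq.~\eqref{matching} with $q=c^2\rho^4$. No knowledge of the bad Kraus operators is needed.

\medskip\noindent\textbf{Step 4.}
The weight measurement leaves the uniform superposition of all matchings of some size $\ell$. Suppose that the set of edges $S$ fires in one round of tapping. Exactly the matchings that contain $S$ survive. They all acquire the same factor, because each has $\ell-|S|$ other doubly occupied modes. Deleting the endpoints of $S$ leaves the uniform superposition of all matchings of size $\ell-|S|$ in the smaller graph. We stop at size 1 and declare failure at size 0. We also declare failure if this step or the next takes more than $R=\lceil\xi^{-1}\ln(E/\xi)\rceil$ rounds.

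\medskip\noindent\textbf{Step 5.}
A round without a detection leaves the state unchanged. If one photon is detected behind the Fourier multiport, each $|2\>_{y_e}$ becomes $|1\>_{y_e}$, with a known phase and a modulus independent of $e$. If two are detected, we declare failure.

Label the stored rails of the remaining left vertices by $0,\dots,m-1$. In each term exactly one of them is empty. The multiport acts as $p_i\to m^{-1/2}\sum_j\omega^{ij}p_j$, where $\omega$ is a primitive $m$th root of unity. A cyclic shift of its inputs by one place therefore multiplies each output operator $p_j$ by $\omega^j$. The amplitude of a pattern $(n_j)$ when rail $i$ is empty is thus $\omega^{i\sum_jjn_j}$ times its amplitude when rail 0 is empty. Every possible pattern removes the stored rails and leaves only known phases. The same holds on the right side. All these phases are functions of $e$, so phase shifters on the modes $y_e$ remove them. This proves Eq.~\eqref{edge}.

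\medskip\noindent\textbf{Step 6.}
Let component $b$ retain $l_b$ left and $r_b$ right vertices, each side numbered from 0. Give its $i$th left vertex the integer $\sigma_v=\sum_{b'<b}l_{b'}r_{b'}+ir_b$, and its $j$th right vertex the integer $\sigma_v=j$. The map $\{v,v'\}\mapsto s=\sigma_v+\sigma_{v'}$ is a bijection from the remaining edges to $\{0,\dots,d'-1\}$. We compute $s$ by adding $\sigma_v$ to a fresh register, controlled on qubit $v$, for each $v$. Measuring the vertex qubits in the $X$ basis then leaves known signs, which we correct on the modes. The result is $d'^{-1/2}\sum_s|s\>_L\hat y_s^\dagger|vac\>$.

For each $u$, exactly one $s$ gives the outcome $r=s-u\bmod d'$, and its amplitude is $d'^{-1/2}$. This proves Eq.~\eqref{transfer}, also when the input register is entangled with other systems. The $d$ modes in that equation are distinct because $d'\ge d$.

\subsection*{B.2 Success probability and photon number}

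Let $n$ be the total Hamming weight of all $V$ vertex qubits. It is known after the weight measurement in Step 4, and it commutes with everything done between Step 1 and that measurement. Hence $n$ is binomial with mean $V\nu=K$. The Chernoff bound gives
\begin{align}\label{f1}
\Pr(n\ge2K)\le e^{-K/3}\le2^{-T}.
\end{align}
All modes of a bad edge are counted, so photon-number conservation tells us how many photons entered it. By Lemma~\ref{gate},
\begin{align}\label{f2}
\Pr(\text{some bad edge received no photon})\le E\,2^{-T}.
\end{align}

Suppose that neither event occurs. Then there are at most $n$ bad edges, and each has at most one endpoint of value 0. Every vertex deleted in Step 3 or Step 4 either has value 1 or is such an endpoint. At most $2n<4K$ vertices are therefore deleted. Each has degree $k$, so at every stage the number of remaining edges is at least
\begin{align}\label{left}
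k^2K-4kK=k(k-4)K\ge\max\{d,\ k^2K/2\}.
\end{align}
In particular, $d'\ge d$.

Next we bound the probability of the empty matching. Fix a record of Steps 2 and 3 that leaves $E_b$ edges in component $b$, with $\sum_bE_b\ge k^2K/2$. By Eq.~\eqref{matching}, the conditional probability of weight zero is $1/Z$, where $Z=\sum_\mu q^{|\mu|}$. We have $q\ge1/[32k^4(T+1)^2]$ and $qE_b\le qk^2\le1$. Keeping only the matchings with at most one edge per component, and using $1+x\ge2^x$ on $[0,1]$, we find
\begin{align}\label{f3}
Z\ge\prod_b(1+qE_b)\ge2^{qk^2K/2}\ge2^{K/[64k^2(T+1)^2]}\ge2^{T}.
\end{align}
Such records thus contribute at most $2^{-T}$ to the failure probability. Records that leave fewer edges are covered by Eqs.~\eqref{f1}--\eqref{left}.

In a round of Step 4, each occupied mode fires independently with probability $\xi'=1-(1-\xi)^2\le2\xi\le1/2$. From size $\ell\ge2$, the probabilities of reaching size 0 and size 1 in that round have the ratio $\xi'/[\ell(1-\xi')]\le2\xi$. Summing over rounds, size 0 is reached with probability at most $2\xi$. In Step 5, two detections and one detection have the ratio $\xi^2/[2\xi(1-\xi)]\le\xi$, so that failure has probability at most $\xi$. Each step exceeds $R$ rounds with probability at most $E(1-\xi)^{2R}\le\xi$.

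It remains to count resources. If $d\ge64\cdot8^4(T+1)^3$, then $64k^4(T+1)^3\le d$, so $K=\lceil d/(k(k-4))\rceil$. Since $k\ge8$ and $k=\Theta(d^{1/4}T^{-3/4})$,
\begin{align}
E\le d+\frac{8d}{k}+k^2=d+O(d^{3/4}T^{3/4}),\qquad V=\frac{2E}{k}=O(d^{3/4}T^{3/4}).
\end{align}
For smaller $d$ we have $k=8$ and $K=O(T^3)$. In both cases,
\begin{align}
E\le d+O(d^{3/4}T^3),\qquad V=O(d^{3/4}T^3),\qquad\log E=O(T).
\end{align}

Ordinary and modular addition of $m$-bit integers take $O(m)$ gates, with the work qubits restored~\cite{vedral}. The weight measurement and the labeling each take at most $V$ controlled additions. The circuit therefore contains $O(VT)=O(d^{3/4}T^4)$ logical operations, which use $O(d^{3/4}T^6)$ photons by Lemma~\ref{logic}. The only other photons are the $E$ ancillas of the coincidence gates.

The sum of all failure probabilities, including those of the logical operations, is $O(dT^42^{-T})$. This is at most $\delta$ when $C_0$ is large enough, which proves Proposition~\ref{copy}.\hfill$\square$

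\subsection*{B.3 Proof of Theorem~\ref{main}}

Put $\delta=\eps/(5d)$ and $N'=N+\lfloor N/d\rfloor$, and take $T$ as in Proposition~\ref{copy}. Then $T=O(\log(d/\eps))$. Define
\begin{align}
|G_m\>=\frac1{\sqrt d}\sum_{u=0}^{d-1}|u\>_L|u\>^{\otimes m}.
\end{align}
The register state $|G_0\>$ takes $O(\log^2d)$ gates. Indeed, its bits can be prepared from the most significant one, with a rotation that depends only on whether the earlier bits agree with those of $d-1$. Applying $J_d$ gives $|G_1\>$, with total failure probability at most $2\delta$. We attempt this at each of the $N'$ leaves of a binary tree of height $\lceil\log N'\rceil$, formed by pairing neighboring nodes at each level.

A node at height $h\ge1$ raises the parameter of the registers it receives to $T+h$. If it receives $|G_m\>$ and $|G_{m'}\>$, it subtracts the first register from the second modulo $d$ and measures the second. A known cyclic shift of the modes of the last $m'$ photons then gives $|G_{m+m'}\>$. If it receives only one state, it passes that state on. If one of its operations fails, it discards what it received and passes on nothing.

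A node performs $O(T)$ logical operations. For large $C_0$ it fails with probability $O(T2^{-T-h})\le\delta2^{-h}$, and it uses $O(T(T+h)^2)$ photons. There are $\lceil N'/2^h\rceil\le3N'/2^h$ nodes at height $h$. The total number of photons is therefore at most
\begin{align}
N'\big[d+O(d^{3/4}T^6)\big]+N'\sum_{h\ge1}2^{-h}\,O\big(T(T+h)^2\big)=dN+O(Nd^{3/4}T^6).
\end{align}

A leaf is missing from the state at the root only if its own preparation or a node above it fails. This has probability at most $3\delta$, so the expected number of missing leaves is at most $3\delta N'\le5\delta N$. Fewer than $N$ leaves survive only if more than $N/d$ are missing. By Markov's inequality, this has probability at most $5\delta d=\eps$.

Otherwise the root holds $|G_m\>$ with a known $m\ge N$. Measure its register in the $X$ basis and $m-N$ photons in the Fourier basis. Each outcome multiplies the term $u$ by a known phase, which we correct on one remaining photon. Routing the $N$ photons to the output gives exactly $|GHZ_N^d\>$.\hfill$\square$

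\section*{Appendix C: Comparison with other schemes}

The table lists the closest heralded schemes. All of them produce the exact target state.

\begin{center}
\begin{tabular}{l|c|c|c|c}
Scheme & Range & Photons & $P_{suc}$ & Adaptive circuit\\ \hline
Chin, Ryu and Kim~\cite{chin} & all $N,d$ & $dN$ & $d(d!/d^d)^{2N}$ & no\\
Bhatti and Barz~\cite{bhatti} & $N=3$ & $4d$ & $d\,3^{d-1}/2^{5d-3}$ & no\\
The same with bleeding~\cite{bhatti,forbes} & $N=3$ & $\ge4d$ & $d\,3^{d-1}/2^{3d-1}$ & yes\\
Bartolucci \emph{et al.}, bleeding~\cite{bartolucci} & $d=2$ & $2N$ & $2^{1-N}$ & yes\\
Theorem~\ref{main} & all $N,d$ & $dN+O(Nd^{3/4}\log^6(d/\eps))$ & $\ge1-\eps$ & yes
\end{tabular}
\end{center}

The third row assumes that its photon-subtracted inputs have already been prepared. Feed-forward can also be used to repeat any of the first four schemes until it succeeds. The photon cost is then exponential in $d$ or $N$.

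Qudit fusion is another way to assemble large states. Each fusion needs at least $d-2$ ancillary photons~\cite{rimock}, and with that number a fixed interferometer succeeds with probability at most $1/d$~\cite{ustun}. Our scheme never fuses two $d$-mode photons. The parties are connected only through registers of $O(\log d)$ logical qubits.

The map $J_d$, followed by measurement of the register in the $X$ basis, is a form of quantum state joining~\cite{vitelli}. A direct circuit uses of order $d$ controlled swaps, for example $2(d-2)$ in Ref.~\cite{wei} when $d$ is a power of two. Proposition~\ref{copy} uses only $O(d^{3/4}T^4)$ logical operations and one photon per edge. This is what gives the leading coefficient 1 in Eq.~\eqref{cost}.

\section*{Appendix D: Optimality of the leading photon number}

The exact bound $M\ge dN$ for fixed interferometers is due to Ref.~\cite{chin}. Related rank arguments appear in Refs.~\cite{gliniasty,aralov}, and fidelity limits for two-photon states in Ref.~\cite{francalanci}. We use the same rank idea.

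\begin{proof}[Proof of Theorem~\ref{converse}]
We may assume that every mode other than the $dN$ outputs is counted, since forgetting a count only averages the fidelity. For a fixed record the state is then pure.

After $m$ photons have been injected, the state is a polynomial in at most $m$ linear forms of the creation operators. This follows by induction. Injecting a photon adds one form, and an interferometer maps linear forms to linear forms. To count a mode $x$, write each form as $\ell_i=\ell_i'+c_ix$, with $\ell_i'$ free of $x$. The coefficient of any power of $x$ is a polynomial in the $\ell_i'$.

The output thus lies in the Fock space of a subspace $S$ of the output modes with $\dim S\le M$. Let $\Pi_S$ project onto this Fock space, and let $\hat n_S$ count the photons in $S$. On $N$-photon states, $\Pi_S\le\hat n_S/N$. Each party of $|\psi\>$ holds exactly one photon and has a maximally mixed marginal, so
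\begin{align}
\<\psi|\hat a^\dagger_{j,u}\hat a_{j',u'}|\psi\>=\frac{\delta_{jj'}\delta_{uu'}}{d},
\end{align}
where $j,j'$ label parties and $u,u'$ label levels. Hence
\begin{align}
F\le\<\psi|\Pi_S|\psi\>\le\frac{\<\psi|\hat n_S|\psi\>}{N}=\frac{\dim S}{dN}\le\frac{M}{dN}.
\end{align}
\end{proof}

To attain Eq.~\eqref{law}, put $d_1=\min\{d,\lfloor M/N-Cd^{3/4}\log^6(d/\eps)\rfloor\}$. If $d_1\ge2$, Theorem~\ref{main} heralds $|GHZ_N^{d_1}\>$ from at most $M$ photons with $P_{suc}\ge1-\eps$. Its fidelity with $|GHZ_N^d\>$ is $d_1/d$. If $d_1<2$, then $M/(dN)$ is itself within the error term of Eq.~\eqref{law}.

\section*{Appendix E: Generating graph states and AME states}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\delta=\eps/(2Ng)$ and the corresponding $T=O(\log(dNg/\eps))$. Prepare the binary encoding of $|\psi\>$ with $O(g+N\log d)$ logical operations. For large $C_0$, their total failure probability is at most $\eps/2$. Apply $J_d$ to each of the $N$ registers, which fails with probability at most $N\delta\le\eps/2$. Then measure all registers in the $X$ basis. The resulting signs are products of known functions of the individual qudit values, so phase shifters remove them. Lemma~\ref{logic} and Proposition~\ref{copy} give the stated photon count.
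\end{proof}

A qudit graph state is obtained from $N$ uniform superpositions by applying a phase $e^{2\pi i\,wuu'/d}$ for each edge of weight $w$, where $u$ and $u'$ are the values at its endpoints. Expanding $u$ and $u'$ in binary writes this phase as $O(\log^2d)$ two-qubit phase gates. A graph with $m$ edges therefore has $g=O((N+m)\log^2d)$.

For prime $d\ge N$, consider the uniform superposition of the words of a Reed--Solomon code of length $N$ and dimension $\lfloor N/2\rfloor$ over $\mathbb Z_d$. Any $\lfloor N/2\rfloor$ coordinates are uniformly distributed and are determined by the other coordinates. The state is therefore AME~\cite{helwig}. A systematic encoder uses $O(N^2)$ additions of constant multiples modulo $d$, each with $O(\log^2d)$ gates~\cite{vedral}. Thus $g=O(N^2\log^2d)$. By Theorems~\ref{general} and~\ref{converse}, the optimal photon number for these states is $(1+o(1))dN$ as $d\to\infty$, for fixed $\eps,\eta>0$ and $2\le N\le d^{1-\eta}$.

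\end{document}
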